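# Optimal Hardening of a Fluctuation-Induced Gap with Identical Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fluctuation-induced gap of a quantum Rabi ring can grow while its critical fluctuations weaken. This effect has so far required strongly unequal atoms, and it has changed only the prefactor of a gap $\propto\eta^{-2/3}$, where $\eta$ is the ratio of atomic to cavity frequency. We show that both restrictions come from leaving the triple point along the uniform mode. Detuning one site hardens the gap of every three-site ring, including the ring of identical atoms. Detuning a combination of two sites multiplies the gap by $\eta^\mu$ for any $0<\mu\le1/3$, while the fluctuations fall and the harmonic gap stays exactly zero. An inequality valid at every $\eta$ shows that $1/3$ is optimal. These results are proved for the full atom–photon Hamiltonian.

---

Zero-point motion can open a gap that is absent in the harmonic theory [1]. In frustrated magnets the gap follows from the curvature of the zero-point energy [2]. Rabi models, which become critical as $\eta\to\infty$ [3], bring this physics to systems with few sites. Rings with synthetic flux have triple points at which uniform and chiral modes soften together [4], and fluctuations select the order in a related giant-atom ring [5].

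He and Duan [6] found that the chiral states at the triple point form a Landau level, split by the fluctuations of the critical uniform mode. They derived the response of the gap to a uniform detuning and confirmed it numerically. The gap hardens when a parameter $a$ exceeds $a_c=0.8282$. In their setting $a=0$ for identical atoms, and a gain of 29% uses atomic frequencies that differ by a factor of 25. Is the inhomogeneity necessary, and how large can the gap become?

Here we show that $a$ depends on the direction in which the triple point is left. In any ring it takes every nonnegative value along directions that preserve the Landau degeneracy. We prove the gap law with an error bound uniform in the direction. This allows $a$ to diverge with $\eta$, which changes the exponent of the gap, and a matching upper bound identifies the largest possible change. For single-site detuning we also prove that the secondary transition on the superradiant side is continuous.

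*Model and degenerate detunings.*—In units of the cavity frequency,

$$
H=\sum_{i=0}^{2}\Big[a_i^\dagger a_i+\frac{\eta_i}{2}\sigma_i^z+\gamma_ix_i\sigma_i^x-\frac j2\big(e^{-\mathrm i\theta}a_i^\dagger a_{i+1}+\mathrm{H.c.}\big)\Big]+\frac r2z_v^2 .\tag{1}
$$

Here $x_i=(a_i+a_i^\dagger)/\sqrt2$, $\eta_i=\eta/\rho_i$ and $\gamma_i=g\sqrt{\eta_i/2}$, with fixed $\rho_i>0$ and $0<j<2$. The detuning acts on

$$
z_v=\sqrt3\sum_iv_ix_i,\qquad \sum_iv_i=1,\tag{2}
$$

where the real profile $v$ may have negative entries. Reference [6] detunes the uniform quadrature $z$, for which $v_i=1/3$.

Set $A=1-j\cos\theta$, $C=1+(j/2)\cos\theta$, $b=(\sqrt3/2)j\sin\theta>0$ and $\ell^2=C/b$. We hold $g$ and $\theta$ at the triple point, $g^2=A=C-b^2/C$. The normal modes of Ref. [6] then give, up to a constant,

$$
H=K+\frac r2z_v^2+\sum_i\Big[\frac{g^2}{2}x_i^2+\frac{\eta_i}{2}(1+\sigma_i^z)+\gamma_ix_i\sigma_i^x\Big],\tag{3}
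$$

$$
K=\frac A2p_z^2+b|\boldsymbol\zeta|^2,\qquad x_i=\frac{z+\ell\,\mathbf e_i\cdot(\boldsymbol\xi+\boldsymbol\zeta)}{\sqrt3}.
$$

The site vectors are $\mathbf e_i=(\cos\frac{2\pi i}3,-\sin\frac{2\pi i}3)$. The guiding center $\boldsymbol\xi$ and the cyclotron coordinate $\boldsymbol\zeta$ are independent pairs with $[\xi_1,\xi_2]=-[\zeta_1,\zeta_2]=\mathrm i$.

The lower eigenvalue of each bracket in Eq. (3) starts at order $x_i^4$, so the harmonic Hamiltonian is $K+rz_v^2/2$. With $\mathbf e_v=\sum_iv_i\mathbf e_i$, it commutes with the canonical pair

$$
\xi_1+\ell e_{v,2}\,p_z,\qquad \xi_2-\ell e_{v,1}\,p_z .
$$

Its levels are therefore infinitely degenerate for every $v$ and $r>0$, as for a parabolic well in a tilted magnetic field [7]. The gap $\varepsilon$ between the two lowest levels of $H$ remains entirely fluctuation induced.

*Gap along an arbitrary direction.*—Let $\bar\rho=\sum_i\rho_i/3$ and $w_i=\rho_i/(3\bar\rho)$. Define the critical length, the energy scale, the effective Planck constant and the scaled detuning by

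$$
L=\Big(\frac{6A\eta}{g^4\bar\rho}\Big)^{1/6},\qquad E_*=\frac{A}{2L^2},\qquad \nu=\frac{\ell^2}{L^2},\qquad s=\frac{rL^4}{A}.
$$

Both $E_*$ and $\nu$ scale as $\eta^{-1/3}$. Let $f(s)$ be the ground-state variance of $y$ in $h_s=p_y^2+y^4+sy^2$, and let $\chi(s)$ be its static susceptibility. The compensation ratio $\varphi$ of Ref. [6] satisfies $1-\varphi=(s-2s^2\chi)/(6f)$.

The profile enters through

$$
a=\sum_i\frac{v_i^2}{w_i}-1,\qquad \tau=\nu\sqrt{1+a}.\tag{4}
$$

Our main result is that, for each fixed $s\ge0$ and all sufficiently small $\tau$,

$$
\boxed{\;\varepsilon(s)=18\sqrt{3w_0w_1w_2}\;E_*\nu\,f(s)\sqrt{1+a[1-\varphi(s)]}\;\big[1+O(\tau)\big].\;}\tag{5}
$$

The error constant depends on $j$, $\rho$ and $s$, but not on $v$ or $\eta$. Also uniformly in $v$,

$$
\langle z^2\rangle/L^2\to f(s),\qquad 3\langle x_i^2\rangle/L^2\to f(s)\qquad(\tau\to0).\tag{6}
$$

Since $f$ decreases, the fluctuations weaken at every site. Sections S1 and S2 give the proof.

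The mechanism is incomplete screening. Moving the guiding center stretches the added spring, and the critical mode relaxes to undo the stretch. The remaining stiffness is $s-2s^2\chi$. It vanishes for a harmonic mode, where $\chi=1/(2s)$, and is positive for the quartic mode. The parameter $a$ measures how far the spring is stretched.

For $v_i=1/3$, Eq. (5) proves the law of Ref. [6]. For other fixed profiles, its form also follows formally from the general effective Hamiltonian of that work by a change of coordinates. That argument does not control profiles that vary with $\eta$.

*Hardening in every ring.*—The leading term of Eq. (5) has initial logarithmic slope $(a-a_c)/[12f(0)]$, where $a_c=12|f'(0)|$. For identical atoms, Eq. (4) becomes

$$
a=\tan^2\vartheta,\tag{7}
$$

where $\vartheta$ is the angle between $v$ and $(1,1,1)$. The homogeneous ring thus hardens for $\vartheta>42.3^\circ$.

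Detuning site $i$ alone gives $a=1/w_i-1$. The least nonlinear atom has $w_i\le1/3$, so $a\ge2>a_c$ in **every** ring. No new coupling is required. Lowering $g^2$ by $3r$ at that site produces the detuning, and the accompanying relative change $O(\nu^2)$ of its nonlinearity is within the error of Eq. (5).

Reference [6] tabulates $f(0)=0.36202$, $f(1)=0.30581$, $f(2)=0.26735$, $\varphi(1)=0.6595$ and $\varphi(2)=0.4672$. These values give the following limits of $\varepsilon(s)/\varepsilon(0)$.

| $\rho$ | Uniform detuning, best $s$ [6] | Single-site detuning |
|---|---|---|
| $(1,1,1)$ | 1 (no hardening) | 1.095 ($a=2$, $s=1$) |
| $(1.8,0.2,1)$ | 1.016 | 2.15 ($a=14$, $s=2$) |
| $(1.922,0.078,1)$ | 1.29 | 3.38 ($a\simeq37$, $s=2$) |

The variance has fallen by 16% at $s=1$ and by 26% at $s=2$.

*Power-law hardening and its limit.*—For uniform detuning, $w_0w_1w_2(1+a)=(w_0w_1+w_1w_2+w_2w_0)/9\le1/27$. At fixed $\bar\rho$ and $s\ge0$, the leading gap then never exceeds that of the undetuned homogeneous ring. Uniform detuning can only recover confinement that the inhomogeneity has removed.

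Profiles of mixed sign escape this limit. They require one additional coupling $x_0x_1$, such as an inductive link. With identical atoms, $v=(2,-1,0)$ has $a=14$ and already doubles the gap. For $v=(1+\eta^\mu,-\eta^\mu,0)$ with $0<\mu<1/3$, we have $\tau\to0$, and Eq. (5) gives

$$
\frac{\varepsilon(s)}{\varepsilon(0)}\simeq\frac{f(s)}{f(0)}\sqrt{6[1-\varphi(s)]}\;\eta^{\mu}.\tag{8}
$$

At $s=2$ the gain is $1.32\,\eta^\mu$, while the variance still falls by 26%. The added couplings are $O(\tau^2)$, so these Hamiltonians converge to the triple point. Because the error is uniform, we may also hold $\tau$ at a small constant. This gives a gap of order $\eta^{-1/3}$.

No profile achieves a larger power. For every $v$, every $r\ge0$ and every $\eta>0$, Sec. S3 proves

$$
\boxed{\;\varepsilon^3\le\frac{3Cg^4\max_i\rho_i}{2\eta}.\;}\tag{9}
$$

For identical atoms at $j=0.6$, this reads $\varepsilon\le1.05\,\eta^{-1/3}$. Equations (5) and (9) show that, in every ring,

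$$
\sup_{v,\;r\ge0}\ \frac{\varepsilon}{\varepsilon(0)}=\Theta(\eta^{1/3}).\tag{10}
$$

*Secondary phase transition.*—For $s<0$ we follow Ref. [6] and define the $\eta\to\infty$ phases by the minima of the adiabatic potential $V_{\rm ad}(\mathbf q)$. It is the lowest eigenvalue of

$$
h(\mathbf q)=p_y^2+\sum_iw_i(y+\mathbf e_i\cdot\mathbf q)^4+s(y+\mathbf e_v\cdot\mathbf q)^2 .\tag{11}
$$

The origin loses stability at the first $s_c<0$ with $\varphi(s_c)=1+1/a$. A distant minimum could preempt this instability, a possibility that Ref. [6] examined numerically for uniform detuning.

When the least nonlinear site is detuned, Sec. S4 excludes this for all $\rho$: the origin is the only stationary point for $s_c\le s<0$. The transition is therefore continuous. It occurs even for identical atoms, at $s_c=-0.805$.

*Generality and outlook.*—At the adiabatic level, the same freedom exists in the other systems considered in Ref. [6]. Suppose the quartic energy begins with $uz^4+z^3\,\mathbf c\cdot\boldsymbol\xi$. Confining $z+\boldsymbol\kappa\cdot\boldsymbol\xi$ instead of $z$ replaces $\mathbf c$ by $\mathbf c-4u\boldsymbol\kappa$. Symmetry that forces $\mathbf c=0$ should therefore not prevent hardening in spin triangles or rotating traps, although our proofs cover only the Rabi ring. We have not evaluated the error constant in Eq. (5), so predictions at $\eta\sim100$ will need numerical diagonalization.

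In summary, the path away from the triple point decides whether the gap hardens. A single local control suffices in every ring. A two-site control raises the gap from order $\eta^{-2/3}$ to the optimal order $\eta^{-1/3}$ while the critical fluctuations decrease.

---

# Supplemental Material

Section S1 computes the adiabatic curvature, S2 proves Eqs. (5) and (6), S3 proves Eq. (9), and S4 treats the transition. We write $\mathcal E_n(s)$ for the levels of $h_s$, $\phi$ for its positive ground state, and $R$ for the reduced resolvent at $\mathcal E_0$. Thus $\chi=2\langle y\phi,Ry\phi\rangle$. Positive constants $c$ and $M$ may change from line to line and are independent of $v$ and $\eta$.

## S1. ADIABATIC CURVATURE AND THE PARAMETER $a$

Define

$$
\bar{\mathbf e}=\sum_iw_i\mathbf e_i,\qquad \mathbf k=\mathbf e_v-\bar{\mathbf e},\qquad \Sigma=\sum_iw_i(\mathbf e_i-\bar{\mathbf e})(\mathbf e_i-\bar{\mathbf e})^T .
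$$

The covariance has $\det\Sigma=\frac{27}4w_0w_1w_2$ [6]. The shift $y\to y-\bar{\mathbf e}\cdot\mathbf q$ used in Ref. [6] turns Eq. (11) into

$$
h_s+2sy\,\mathbf k\cdot\mathbf q+s(\mathbf k\cdot\mathbf q)^2+6y^2\,\mathbf q^T\Sigma\mathbf q+O(q^3).
$$

Second-order perturbation theory and parity give

$$
V_{\rm ad}=\mathcal E_0+\mathbf q^T\mathcal K\mathbf q+O(q^4),\qquad \mathcal K=6f\,\Sigma+(s-2s^2\chi)\,\mathbf k\mathbf k^T .\tag{S1}
$$

Hence $\det\mathcal K=36f^2\det\Sigma\,[1+a(1-\varphi)]$, with $a=\mathbf k^T\Sigma^{-1}\mathbf k$.

To evaluate $a$, put $u_i=(\mathbf e_i-\bar{\mathbf e})\cdot\mathbf q$. These triples fill the plane $\sum_iw_iu_i=0$, so the Cauchy–Schwarz inequality gives

$$
a=\max_u\frac{[\sum_i(v_i-w_i)u_i]^2}{\sum_iw_iu_i^2}=\sum_i\frac{(v_i-w_i)^2}{w_i}.
$$

The maximum is attained at $u_i=v_i/w_i-1$. This is Eq. (4).

In a field $-By$, force balance reads $4\langle y^3\rangle+2s\langle y\rangle=B$. Differentiating at $B=0$ gives $1-2s\chi=8\langle y^3\phi,Ry\phi\rangle$. On odd functions, $R$ is a half-line Dirichlet resolvent below the spectrum and has a positive kernel. Therefore $s-2s^2\chi>0$ for $s>0$.

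## S2. UNIFORM ASYMPTOTICS OF THE GAP

We construct approximate eigenstates and then show that no other low levels exist. This is a standard strategy for magnetic Born–Oppenheimer problems [8], and the task here is to make it uniform in $v$. At $s=0$ the profile is irrelevant, and we choose $v=w$.

*Elimination of the atoms.*—The lower eigenvalue of the bracket in Eq. (3) is

$$
V_i=\frac{\eta_i}{4}\Big(\sqrt{1+2g^2x_i^2/\eta_i}-1\Big)^2,
$$

and the upper one is at least $\eta_i$ higher. Thus $H\ge H_{\rm ad}\equiv K+rz_v^2/2+\sum_iV_i$.

Write $\langle K\rangle=\|\boldsymbol\pi\psi\|^2$. The local spin rotations that diagonalize the brackets replace $\boldsymbol\pi$ by $\boldsymbol\pi+\boldsymbol{\mathcal A}$, where $\boldsymbol{\mathcal A}$ flips one spin and $\|\boldsymbol{\mathcal A}\|\le M\eta^{-1/2}$. Split $\psi=\psi_0+\psi_1$, with all atoms in the lower level in $\psi_0$.

For $\psi_1=0$, the energy exceeds that of $H_{\rm ad}$ by at most $M/\eta$. In general $\langle\boldsymbol\pi\psi_0,\boldsymbol{\mathcal A}\psi_0\rangle=0$, so

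$$
\|(\boldsymbol\pi+\boldsymbol{\mathcal A})\psi\|^2\ge(1-\eta^{-1})\|\boldsymbol\pi\psi_0\|^2-M\|\psi_1\|^2-M\eta^{-1}\|\psi\|^2 .
$$

The potential on $\psi_1$ is at least $c\eta$. By the min–max principle, bounded eigenvalues of $H$ and $H_{\rm ad}$ differ by $O(1/\eta)=O(E_*\nu^2)$.

*Rescaling.*—Choose a matrix $S$ with $\det S=1$ and

$$
S^T(\Sigma+\mathbf k\mathbf k^T)S=\sqrt{(1+a)\det\Sigma}\;\mathbb 1 .
$$

Set $\boldsymbol\xi=S\hat{\boldsymbol\xi}$, which is canonical, and $\hat{\mathbf e}=(1+a)^{-1/4}S^T\mathbf e$. Then $\sqrt\nu\,\mathbf e\cdot\boldsymbol\xi=\sqrt\tau\,\hat{\mathbf e}\cdot\hat{\boldsymbol\xi}$.

For $\mathbf e=\mathbf e_i$ or $\mathbf e_v$ we have $\mathbf e\mathbf e^T\le M(\Sigma+\mathbf k\mathbf k^T)$, so all four vectors $\hat{\mathbf e}$ are bounded uniformly in $v$. By Sec. S1, the matrix $\hat{\mathcal K}=(1+a)^{-1/2}S^T\mathcal KS$ satisfies $c\le\hat{\mathcal K}\le M$.

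Put $y=z/L$, $Y_i=y+\sqrt\tau\,\hat{\mathbf e}_i\cdot\hat{\boldsymbol\xi}$, and likewise $Y_v$. Up to a constant, $H_{\rm ad}/E_*$ equals

$$
\mathcal H=p_y^2+\Omega N+\sum_iw_iF_{\delta_i}\big(Y_i+\sqrt\nu\,\mathbf e_i\cdot\boldsymbol\zeta\big)+sY_v^2+2s\sqrt\nu\,Y_v\,\mathbf e_v\cdot\boldsymbol\zeta,\tag{S2}
$$

where

$$
F_\delta(x)=\frac{4x^4}{(1+\sqrt{1+\delta x^2})^2},\qquad \delta_i=\frac{2g^2L^2}{3\eta_i}=O(\nu^2).
$$

Here $N$ and $\Omega$ are the number operator and frequency of the oscillator $\frac{2C}{A\nu}|\boldsymbol\zeta|^2+s\nu(\mathbf e_v\cdot\boldsymbol\zeta)^2$. Since $|\mathbf e_v|\le M\tau/\nu$, its second term is a relative perturbation $O(\tau^2)$. Hence $\Omega\ge c/\nu$, and $\boldsymbol\zeta$ is a combination of its ladder operators with bounded coefficients.

*Approximate eigenstates.*—Our trial states and their derivatives decay rapidly, uniformly in $v$. Because $|F_\delta-x^4|\le\delta x^6/2$, replacing $F_{\delta_i}$ by $x^4$ on these states costs $O(\tau^2)$. We make that replacement in this step.

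Let $\mathcal P$ project onto $N=0$. Then

$$
\mathcal P\mathcal H\mathcal P=h_s+\tau^{1/2}U_1+\tau U_2+\tau^{3/2}U_3+O(\tau^2).
$$

The $U_k$ are polynomials with bounded coefficients:

- $U_1$ is odd in $y$ and linear in $\hat{\boldsymbol\xi}$.
- $U_2$ is quadratic in $\hat{\boldsymbol\xi}$, apart from a multiple of $y^2$ due to the cyclotron variance.
- $U_3$ is odd in $\hat{\boldsymbol\xi}$.

Since $R$ is real and symmetric, no commutator term arises at second order, and Eq. (S1) gives

$$
\langle\phi|U_2-U_1RU_1|\phi\rangle=\hat{\boldsymbol\xi}^T\hat{\mathcal K}\hat{\boldsymbol\xi}+\beta
$$

with a bounded number $\beta$. This oscillator has eigenstates $|n\rangle$ and levels $\lambda_n=\beta+(2n+1)\sqrt{\det\hat{\mathcal K}}$. In the cyclotron vacuum define

$$
\Phi_n=\big[1-\tau^{1/2}RU_1-\tau R(U_2-U_1RU_1)\big]\phi\,|n\rangle,
$$

and set

$$
\Psi_n=\Phi_n-(\Omega N)^{-1}(1-\mathcal P)\mathcal H\Phi_n .
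$$

Apart from $\Omega N$, the terms of $\mathcal H$ containing $\boldsymbol\zeta$ have coefficients $O(\tau/\sqrt\nu)$. The last correction is therefore $O(\tau\sqrt\nu)$. The residual $(\mathcal H-\mathcal E_0-\tau\lambda_n)\Psi_n$ consists of three parts:

- a term $O(\tau^{3/2})$ whose guiding-center parity is opposite to that of $|n\rangle$;
- a term $O(\tau\sqrt\nu)$ with $N\ge1$;
- a remainder $O(\tau^2)$.

The first two are orthogonal to $\phi|n\rangle$, which differs from $\Psi_n$ by $O(\tau^{1/2})$. Since $\nu\le\tau$,

$$
\|(\mathcal H-\mathcal E_0-\tau\lambda_n)\Psi_n\|=O(\tau^{3/2}),\qquad \langle\Psi_n|\mathcal H-\mathcal E_0-\tau\lambda_n|\Psi_n\rangle=O(\tau^2).\tag{S3}
$$

*Lower bound.*—We return to the exact Eq. (S2). For small $\tau$, $F_{\delta_i}\ge F\equiv F_\tau$. From

$$
F''=\frac8\tau\big[1-(1+\tau x^2)^{-3/2}\big]
$$

we obtain $0\le F''\le\min(12x^2,8/\tau)$ and $F'^2\le16F/\tau$. By convexity, each site term is bounded below by its tangent in $\boldsymbol\zeta$.

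For any self-adjoint $G$ commuting with $\boldsymbol\zeta$, completing a square gives $\pm G\,\mathbf e\cdot\boldsymbol\zeta\le\Omega N/8+M\nu|\mathbf e|^2G^2$. We apply this to the three tangents and to the last term of Eq. (S2). The losses are $M\nu^2F'^2\le M\tau F$ and $M\tau^2Y_v^2$, so

$$
\mathcal H\ge\tfrac12\Omega N+p_y^2+(1-M\tau)\Big[\sum_iw_iF(Y_i)+sY_v^2\Big].
$$

Next we use coherent states of $\hat{\boldsymbol\xi}$, as in the Berezin–Lieb method [9]. Let

$$
\mathrm{Op}(G)=\int\frac{d^2\alpha}{2\pi}\,G(\boldsymbol\alpha)\,|\boldsymbol\alpha\rangle\langle\boldsymbol\alpha| .
$$

This map preserves inequalities. On a function of one quadrature it acts by Gaussian convolution, here with variance $O(\tau)$. The convolution raises $F$ by at most $M\tau(1+x^2)\le M\tau(1+F)$, and it raises $x^2$ by $O(\tau)$. Hence

$$
\mathcal H\ge\tfrac12\Omega N+(1-M\tau)\,\mathrm{Op}\big[h^F(\sqrt\tau\boldsymbol\alpha)\big]-M\tau,
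$$

where $h^F(\mathbf q)$ is Eq. (11) with $F$ in place of $x^4$ and $\hat{\mathbf e}$ in place of $\mathbf e$.

As $\tau\downarrow0$, $F$ increases to $x^4$. The eigenvalues of $h^F$ therefore converge, uniformly for bounded offsets $\hat{\mathbf e}\cdot\mathbf q$. The quartic ground state has residual $O(\tau)$ for $h^F$. It follows that, on a small fixed disk $|\mathbf q|\le q_0$:

- the ground energy of $h^F$ is at least $\mathcal E_0+c|\mathbf q|^2-M\tau$;
- its gap is bounded below;
- its ground state is within $O(|\mathbf q|+\tau)$ of $\phi$.

For $s\ge0$ the potential of $h^F$ is jointly convex in $(y,\mathbf q)$. Marginals of log-concave functions are log-concave [10]. Applied to the path integral, this shows that the ground energy is convex in $\mathbf q$. It is also even, so it does not decrease along rays and exceeds $\mathcal E_0+c$ outside the disk. Combining the two regions gives

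$$
\mathcal H-\mathcal E_0+M\tau\ge\tfrac12\Omega N+c\,(1-|\phi\rangle\langle\phi|)+c\,\mathrm{Op}\big[\min(\tau|\boldsymbol\alpha|^2,1)\big].\tag{S4}
$$

*Counting the levels.*—The last operator in Eq. (S4) is diagonal in the Fock basis of $\hat{\boldsymbol\xi}$, with $m$th entry at least $c\min(\tau m,1)$. Consider normalized states of energy at most $\mathcal E_0+O(\tau)$. Their weight outside $\phi$ and the cyclotron vacuum tends to zero, and their weight beyond Fock level $m$ is $O(1/m+\tau)$. Every sequence of such states with $\tau\to0$ thus has a norm-convergent subsequence.

By Eq. (S3), any fixed number of lowest eigenstates have such energies. Take any sequence of profiles with $\tau\to0$. Pass to a subsequence along which $\hat{\mathcal K}$, $\beta$, the eigenstate $\psi$ and its scaled energy $\lambda=(E-\mathcal E_0)/\tau$ converge.

Pairing $\psi$ with Eq. (S3) gives $(\lambda-\lambda_n)\langle\Psi_n|\psi\rangle\to0$ for each $n$. The states $|n\rangle$ are complete and their levels are distinct, so $\psi$ converges to one of the $\phi|n\rangle$. Orthogonal eigenstates have different limits. Conversely, Eq. (S3) places an eigenvalue near every $\mathcal E_0+\tau\lambda_n$. The $n$th eigenvalue is therefore $\mathcal E_0+\tau\lambda_n+o(\tau)$, uniformly in $v$.

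The Kato–Temple inequality [11] bounds the error of a Rayleigh quotient by the squared residual divided by the distance to the rest of the spectrum. Here this is $O(\tau^3/\tau)$. Hence

$$
\varepsilon/E_*=2\tau\sqrt{\det\hat{\mathcal K}}+O(\tau^2)=2\nu\sqrt{\det\mathcal K}\,[1+O(\tau)],
$$

which is Eq. (5).

*Variances.*—Since $H\ge H_{\rm ad}$, the ground state of $H$ has $\langle\mathcal H\rangle\le\mathcal E_0+O(\tau)$. By Eq. (S4), the distributions of $y$ and of each $\sqrt3x_i/L$ converge to $\phi^2$.

Completing the square in the last term of Eq. (S2) shows that $\langle F_{\delta_i}\rangle$ is bounded. The ratio $F_\delta(x)/x^2$ increases with $|x|$ and tends to $x^2$, so the tails of the second moments are uniformly small. The same holds for $y$, which is the mean of the three scaled site coordinates. This proves Eq. (6).

## S3. EXACT UPPER BOUND

We combine a sum rule with the uncertainty relation, in the spirit of Ref. [12]. Finite-$\eta$ bounds on the photon number of a single Rabi model appear in Ref. [13].

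Assume $\varepsilon>0$. The ground state $\psi$ then has definite parity, so $\langle x_i\rangle=0$. For Hermitian $O$,

$$
\varepsilon\,\mathrm{Var}(O)\le\tfrac12\langle[O,[H,O]]\rangle .\tag{S5}
$$

The double commutator is $(A+2C)/3=1$ for $O=x_i$. It is at most $C$ for $O=\mathbf n\cdot\mathbf x$ with $|\mathbf n|=1$. Hence

$$
\langle x_i^2\rangle\le\frac1{2\varepsilon},\qquad \mathrm{Var}(\mathbf n\cdot\mathbf x)\le\frac{C}{2\varepsilon}.\tag{S6}
$$

Choose $\mathbf n\perp v$. Let $T$ be the combination of $p_z,\xi_1,\xi_2$ with $[x_i,T]=\mathrm in_i$. It commutes with $K$ and $z_v$. We let the atoms follow this translation by taking

$$
O=T+\sum_i\frac{\gamma_in_i}{\eta_i}\sigma_i^y .
$$

Equation (3) and $\gamma_i^2=g^2\eta_i/2$ give

$$
[O,[H,O]]=g^2\sum_in_i^2\Big(1+\sigma_i^z-\frac{2\gamma_i}{\eta_i}x_i\sigma_i^x\Big).\tag{S7}
$$

Commuting $\sigma_i^-$ through $H$ gives the standard pull-through identity

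$$
(H-E_0+\eta_i)\,\sigma_i^-\psi=\gamma_ix_i\sigma_i^z\psi .
$$

Since $H\ge E_0$, it implies $\|\sigma_i^-\psi\|\le(\gamma_i/\eta_i)\|x_i\psi\|$. We also have $\langle1+\sigma_i^z\rangle=2\|\sigma_i^-\psi\|^2$ and $|\langle x_i\sigma_i^x\rangle|\le2\|x_i\psi\|\,\|\sigma_i^-\psi\|$.

The mean of each bracket in Eq. (S7) is thus at most $3g^2\langle x_i^2\rangle/\eta_i$. Equations (S5) and (S6) give

$$
\mathrm{Var}(O)\le\frac{3g^4\max_i\rho_i}{4\eta\,\varepsilon^2}.
$$

Finally, $[\mathbf n\cdot\mathbf x,O]=\mathrm i$ requires $\mathrm{Var}(\mathbf n\cdot\mathbf x)\,\mathrm{Var}(O)\ge1/4$. This is Eq. (9).

## S4. CONTINUITY OF THE SECONDARY TRANSITION

*Inputs.*—We use the Griffiths and Griffiths–Hurst–Sherman inequalities [14] for the ground state of $h_t-By$, with $t$ real and $B\ge0$. They state that the moments of $y$ are nonnegative and nondecreasing in $B$, that $\langle y\rangle\le\chi(t)B$, and that $\chi(t)$ is nonincreasing.

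We also use $\mathcal E_0(0)=1.0604$ and $\mathcal E_2(0)=7.4557$ [15], and the tabulated values $f(0)$, $f(1)$ and $s_c(a=2)=-0.805$ [6].

*Slope of the variance.*—The energy-weighted sum rule for $y^2$ gives $0\le-f'\le8f/(\mathcal E_2-\mathcal E_0)^2$. Concavity gives $\mathcal E_0(t)\le\mathcal E_0(0)+f(0)t$.

For $-0.81\le t\le0$, the inequality $y^2\le1+y^4/4$ yields $\mathcal E_2(t)\ge\mathcal E_2(0)(1+t/4)^{1/3}+t$. Thus $\mathcal E_2-\mathcal E_0>5.3$ and $|f'|<0.285f$. Integration gives $f<0.46$.

For $t\ge0$, we have $\mathcal E_2(t)\ge\max[\mathcal E_2(0),5\sqrt t]$, and a Gaussian trial state gives $\mathcal E_0(t)\le\sqrt t+3/(4t)$. The level difference therefore exceeds $6.0$ on $[0,1]$, where $f<0.363$. It exceeds $5.48$ on both $[1,2.5]$ and $[2.5,\infty)$, where $f<0.306$. Altogether,

$$
6|f'(t)|<0.8\quad(t\ge-0.81),\qquad 6|f'(t)|<0.5\quad(t\ge0).\tag{S8}
$$

*Instability.*—Let the detuned site have weight $1/(1+a)$ with $a\ge2$, and put $\sigma=-s$. By Eq. (S1), $\det\mathcal K$ has the sign of

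$$
D(\sigma)=6f(-\sigma)-a\sigma-2a\sigma^2\chi(-\sigma).
$$

This function decreases strictly on $[0,0.81]$ by Eq. (S8). Comparison with $a=2$ places its zero at $\sigma_c<0.81$.

The sum rule for $y$ and the Cauchy–Schwarz inequality give $\chi\ge2f^2$. Hence $\chi_c\equiv\chi(-\sigma_c)>0.262$, and $D(\sigma_c)=0$ implies

$$
a\sigma_c\chi_c=\frac{6f(-\sigma_c)}{\chi_c^{-1}+2\sigma_c}>0.39 .\tag{S9}
$$

*Absence of other stationary points.*—Suppose that $\mathbf q\ne0$ is stationary for some $0<\sigma\le\sigma_c$. The offsets of the two undetuned sites from the detuned one are independent coordinates for $\mathbf q$. By the Hellmann–Feynman theorem, the mean cube of each undetuned coordinate vanishes. Their offsets are therefore equal.

After shifting and possibly reflecting $y$, these two coordinates are $y-d$ and the detuned one is $y+ad$, with $d>0$. Up to a constant, Eq. (11) is then $h_t-By$, where

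$$
t=u-\sigma,\qquad u=6ad^2,\qquad B=2a\sigma d-4a(a-1)d^3 .
$$

The condition $\langle(y-d)^3\rangle=0$ forces $\langle y^3\rangle>0$, so $B>0$. Eliminating $\langle y^3\rangle$ with the force balance $4\langle y^3\rangle+2t\langle y\rangle=B$ gives

$$
6\langle y^2\rangle+2(a^2-a+1)d^2=a\sigma+\big[\sigma-6(a-1)d^2\big]\frac{\langle y\rangle}{d}.
$$

For $a\ge2$, both $2(a^2-a+1)d^2$ and $6(a-1)d^2$ are at least $u/2$. The correlation inequalities give $\langle y^2\rangle\ge f(t)$ and $0\le\langle y\rangle\le2a\sigma d\,\chi(-\sigma)$. A stationary point thus requires

$$
J(u,\sigma)\equiv6f(u-\sigma)+\frac u2-a\sigma-2a\sigma\chi(-\sigma)\max\Big(\sigma-\frac u2,0\Big)\le0 .
$$

By Eq. (S8), $J$ decreases with $\sigma$. At $\sigma=\sigma_c$ we have $J(0,\sigma_c)=D(\sigma_c)=0$. For $u<\sigma_c$, Eqs. (S8) and (S9) give $\partial_uJ>-0.8+0.5+0.39>0$. For $u\ge\sigma_c$, the second bound in Eq. (S8) shows that $J$ continues to increase. Hence $J(u,\sigma)>0$, a contradiction.

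The potential $V_{\rm ad}$ is continuous and grows at large $|\mathbf q|$, locally uniformly in $s$. At $s_c$ its only minimum is the origin. Just below $s_c$ the origin is unstable, so the minima are nonzero and tend to zero as $s\uparrow s_c$. The transition is continuous.
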